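\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{quest}[theorem]{Question}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\hmi}{hmi}
\DeclareMathOperator{\CZ}{CZ}
\DeclareMathOperator{\Gr}{Gr}

\title{Purity for Families of Aspherical Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textbf{Keywords}: purity; smooth families; aspherical manifolds;
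minimal models; Du Val singularities; Reeb orbits.}
\thanks{\textbf{2020 Mathematics Subject Classification}:
Primary 14D06; Secondary 14J30, 14B07, 32S30, 53D35.}

\begin{document}

\begin{abstract}
Let $S$ be a smooth complex variety, and let $Z\subset S$ be a closed subset of
codimension at least two. We prove that a smooth projective family over
$S\setminus Z$ extends to a smooth projective family over $S$ if its fibers are
aspherical of dimension at most three. It suffices that $\pi_2$ of a fiber maps
to zero in rational homology. For an arbitrary family of minimal threefolds, the
only possible obstruction is a curve of Du Val singularities on which every
aspherical line bundle has degree zero.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Throughout the paper, $S$ is a smooth connected quasi-projective variety over
$\C$, the subset $Z\subset S$ is closed of codimension at least two, and
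$U=S\setminus Z$. A \emph{smooth family} is a smooth projective morphism with
connected fibers.

By the Zariski--Nagata theorem, every finite \'etale cover of $U$ extends to one
of $S$. Grothendieck proved the corresponding purity theorem for abelian schemes
\cite{Grothendieck}, and Moret-Bailly proved it for smooth curves of positive
genus \cite{MoretBailly}; see also \cite{Dolgachev,deJongOort}. These theorems
lead to the following question.

\begin{quest}\label{quest:purity}
Let $X_U\to U$ be a smooth family whose fibers have nef canonical bundle. Does
it extend to a smooth family over $S$?
\end{quest}

To our knowledge, the literature treats only curves, abelian varieties, and
varieties that are built from these or controlled by a period map. The
difficulty in higher dimension is that a limit fiber need not be a local
complete intersection, so that the classical estimates for the critical locus
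\cite{Dolgachev,Kallstrom} do not apply. Results beyond complete intersections,
such as those of \cite{BEB}, concern special classes of isolated singularities.
An example of Koll\'ar \cite{deJongBlog} shows that the local form of purity
fails for surfaces if the total space is not $\Q$-Gorenstein. In dimension three
the singularities of the limit may, in addition, be nonisolated.

Abelian varieties and curves of positive genus are aspherical. We show that up
to dimension three this topological property alone forces purity. A class in
$H^2(M,\Q)$ is called \emph{aspherical} if it vanishes on the image of
$\pi_2(M)$, and a line bundle is aspherical if its first Chern class is.

\begin{theorem}\label{thm:main}
Let $X_U\to U$ be a smooth family of relative dimension $n\le3$. Assume that its
fibers $X_t$ satisfy one of the following conditions:
\begin{enumerate}[label=\textup{(\alph*)}]
\item every class in $H^2(X_t,\Q)$ is aspherical;
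\item $K_{X_t}$ is ample and aspherical.
\end{enumerate}
Then $X_U\to U$ extends uniquely to a smooth family over $S$.
\end{theorem}

Condition (a) holds for every aspherical projective manifold. By the Lefschetz
theorem, it also holds for every smooth three-dimensional complete intersection
of ample divisors in an aspherical projective manifold, for example in an
abelian variety or a compact ball quotient.

Theorem~\ref{thm:main} follows from a statement about all minimal threefolds. A
\emph{model} of $X_U\to U$ is a projective morphism $f\colon X\to S$ extending
it, such that $X$ is klt and $K_X$ is $f$-semiample. Models exist when the fibers
have dimension at most three and nef canonical bundle
(Lemma~\ref{lem:model-exists}).

\begin{theorem}\label{thm:structure}
Let $X_U\to U$ be a smooth family of threefolds with nef canonical bundle, and
let $f\colon X\to S$ be a model. Then $f$ is flat with klt fibers. If $\Sigma$ is
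an irreducible component of the singular locus of a fiber, then
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Sigma$ is a curve, and the fiber has a transverse Du Val singularity at
a general point of $\Sigma$;
\item $A\cdot\Sigma=0$ for every line bundle $A$ on $X$ whose restriction to the
fibers over $U$ is aspherical.
\end{enumerate}
\end{theorem}

We do not answer Question~\ref{quest:purity} for all minimal threefolds. For
simply connected fibers, for instance, (ii) is vacuous, and our argument does not
exclude the curves in (i).

The proof has three steps. First, a maximum principle shows that the fiberwise
volume of a relative pluricanonical form stays bounded near $Z$. It is applied to
the Hodge bundles of a cyclic cover, using the construction of Viehweg and Zuo
\cite{ViehwegZuo} (see also \cite{PopaSchnell}). The bound implies that every
model is flat with klt fibers.

Second, we exclude isolated singular points. A disc through the bad parameter can
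be pushed off it and then shrunk to a point. This deforms the link of the total
space over the disc into the boundary of $M\times\C$, where $M$ is the Milnor
fiber. All Reeb orbits on that boundary have large index, as in M.-L.~Yau's work
on subcritical fillings \cite{Yau}; a related link between dual defect and
subcriticality was found by Biran and Jerby \cite{BiranJerby}. McLean's theorem
\cite{McLean} then shows that the index-one cover of the singularity is terminal.
It is therefore a hypersurface singularity, and for these purity is classical.

Third, we treat a singular curve $\Sigma$ by comparing two estimates for third
homology on the universal cover. The transverse ADE Milnor lattices along a
codimension-two stratum, and the finiteness of their root systems, were used by
Li \cite[Section~6]{Li} to bound the second Betti number of a smoothing. Here
they produce three-dimensional cycles. If $\Sigma$ has infinite image in the
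fundamental group, we obtain infinitely many independent classes on the universal
cover of a nearby fiber. The absence of other singular fibers confines these
classes to a finite-dimensional space. Hence the image is finite, which gives
(ii).

Section~\ref{sec:preliminaries} states the results that we use.
Sections~\ref{sec:volume}--\ref{sec:curves} carry out the three steps, and
Section~\ref{sec:proof} deduces the theorems.

\section{Preliminaries: singularities and Reeb orbits}\label{sec:preliminaries}

Homology has rational coefficients unless others are specified. For a holomorphic
form $\Omega$ of top degree, $|\Omega|^2$ denotes the associated positive
measure. Likewise $|\varphi|^{2/m}$ is the measure associated with an
$m$-canonical form $\varphi$.

\subsection{Canonical and klt singularities}\label{subsec:singularities}

\begin{lemma}\label{lem:L2}
Let $Y$ be a reduced Gorenstein germ, and let $\Omega$ generate $\omega_Y$. If
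$\int_{Y_\reg}|\Omega|^2<\infty$, then $Y$ is normal and has canonical
singularities.
\end{lemma}

\begin{proof}
A square-integrable holomorphic form of top degree extends to every resolution.
In particular $\Omega$ is a section of
$\nu_*\omega_{Y^\nu}=\mathfrak c\cdot\omega_Y$, where $\nu$ is the normalization
and $\mathfrak c$ is the conductor. Thus $\mathfrak c$ is the unit ideal, and $Y$
is normal. The extension of $\Omega$ means that all discrepancies are
nonnegative.
\end{proof}

We also use the following facts.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S:cover} A klt germ $(X,x)$ of index $r$ is the quotient of a
canonical Gorenstein germ $(X',x')$, its \emph{index-one cover}, by an action of
$\mu_r$ that is free over $X_\reg$
\cite[Corollary~5.21 and Theorem~5.22]{KollarMori}.
\item\label{S:Reid} A terminal Gorenstein threefold germ is smooth or an isolated
hypersurface singularity \cite[Corollary~5.38]{KollarMori}. Outside finitely many
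points, a canonical threefold is smooth or analytically the product of a disc and
a Du Val singularity \cite{Reid}.
\item\label{S:discriminant} In a deformation of an isolated hypersurface
singularity over $(\C^2,0)$, there are singular fibers over points $t\ne0$
arbitrarily close to $0$. Indeed, the deformation is pulled back from the versal
one, whose discriminant is a hypersurface \cite[Chapter~4]{Looijenga}.
\item\label{S:Braun} If $B$ is a small conical neighborhood of a point of a klt
variety, then $\pi_1(B_\reg)$ is finite \cite{Braun}.
\end{enumerate}

\subsection{Reeb orbits and the minimal discrepancy}\label{subsec:reeb}

Let $(Y,y)$ be a normal isolated Gorenstein singularity of dimension $d$. Its link
$L$, with the field $\xi$ of complex tangent hyperplanes, is a contact manifold.
Assume that $H^1(L,\Q)=0$. A closed Reeb orbit $\gamma$ of a contact form for
$\xi$ then has a well-defined Conley--Zehnder index, which can be computed with
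any trivialization of $\det\xi$. If $P_\gamma$ is the linearized return map on
$\xi$, put
\[
 \mu^-(\gamma)=\CZ(\gamma)-\tfrac12\dim\ker(P_\gamma-\mathrm{id}),
 \qquad
 \hmi(L,\xi)=\sup_\alpha\inf_\gamma\bigl(\mu^-(\gamma)+d-3\bigr).
\]
Here $\alpha$ runs over the contact forms with the standard coorientation, and
$\gamma$ over their closed Reeb orbits. Let $\md(Y,y)$ be the infimum of the
discrepancies of the divisors with center $y$.

\begin{theorem}[{\cite[Theorem~1.1]{McLean}}]\label{thm:McLean}
If $\md(Y,y)\ge0$, then $\hmi(L,\xi)=2\md(Y,y)$. If $\md(Y,y)<0$, then
$\hmi(L,\xi)<0$.
\end{theorem}

We write $\hat\mu$ for the mean index of a path of symplectic matrices
\cite{SalamonZehnder}. It is additive under direct sums, and it is unchanged by
homotopies that keep the eigenvalues of the endpoint fixed. A rotation of $\C$
through the angle $2\pi a$ has mean index $2a$. For a closed Reeb orbit on $L$,
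\begin{equation}\label{eq:mean-index}
 \mu^-(\gamma)\ge\hat\mu(\gamma)-(d-1).
\end{equation}
For a fixed Hamiltonian flow on a compact set, with a fixed trivialization of the
determinant bundle, there is a constant $C$ such that $|\hat\mu|\le C\tau$ for
every closed orbit of period $\tau$.

\section{Bounded volumes and flatness of the model}\label{sec:volume}

\begin{lemma}\label{lem:model-exists}
A smooth family $X_U\to U$ whose fibers have dimension at most three and nef
canonical bundle has a model. If the canonical bundles of the fibers are ample,
there is a model with $K_X$ relatively ample.
\end{lemma}

\begin{proof}
By abundance in dimension at most three \cite{FlipsAbundance} and invariance of
plurigenera \cite{Siu}, the divisor $K_{X_U}$ is semiample over $U$. Extend $X_U$
to a smooth variety that is projective over $S$. By
\cite[Theorem~1.1 and Corollary~2.9]{HaconXu}, the existence of a good minimal
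model over $U$ implies that its minimal model program over $S$, with scaling of an
ample divisor, ends with a good minimal model. This program does not change $X_U$.
For the second assertion, pass to the relative canonical model.
\end{proof}

\subsection{A maximum principle}

\begin{lemma}\label{lem:maximum}
Let $\mathcal V\to B$ be a smooth family of relative dimension $n$ over a disc $B$
containing the closed unit disc $\overline\Delta$. Fix a K\"ahler form $\omega$ on
$\mathcal V$ and a smooth lift $v$ of $\partial/\partial z$ of type $(1,0)$, and
put $\kappa_z=\bar\partial v|_{V_z}$. For
$\varphi\in H^0(\mathcal V,mK_{\mathcal V/B})$, set
$I(z)=\int_{V_z}|\varphi|^{2/m}$. Then
\[
 \sup_{\Delta}I\le C_n\sup_{|z|=1}\,(1+\|\kappa_z\|_\infty)^{2n}I(z),
\]
where $C_n$ depends only on $n$.
\end{lemma}

\begin{proof}
We may assume that $\varphi\ne0$. Let $p\colon\mathcal W\to\mathcal V$ be a
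projective resolution of a component of the cyclic cover defined by $\varphi$.
There is a section $\sigma$ of $p^*K_{\mathcal V/B}$ with $\sigma^m=p^*\varphi$.
Outside a discrete subset of $B$, the map $\mathcal W\to B$ is smooth, and $\sigma$
defines a holomorphic section $u_0$ of the Hodge bundle $H^{n,0}$. Let $\theta$ be
the Higgs field contracted with $\partial/\partial z$, and put
\[
 u_j=\theta^ju_0\in H^{n-j,j},\qquad u_{n+1}=0.
\]
The operator $\theta$ commutes with cup product by any K\"ahler class of
$\mathcal W$. Hence each $u_j$ is primitive for every such class. Its Hodge norm is
given by $\|u_j\|^2=|\int_{W_z}u_j\wedge\bar u_j|$, independently of the class,
and $\|u_0\|^2=(\deg p)I$.

We first prove that
\begin{equation}\label{eq:higgs-bound}
 \|u_j\|^2\le C_n'\,\|\kappa_z\|_\infty^{2j}\,\|u_0\|^2.
\end{equation}
Pullback of forms followed by multiplication by $\sigma$ defines morphisms
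$p^*(\Omega^q_{\mathcal V}\otimes K_{\mathcal V/B}^{-1})\to\Omega^q_{\mathcal W}$.
They commute with wedge product by $dz$. They therefore commute with the
connecting maps of the sequences
\[
 0\longrightarrow\Omega^{q-1}_{V_z}\longrightarrow\Omega^q_{\mathcal V}|_{V_z}
 \longrightarrow\Omega^q_{V_z}\longrightarrow0,
\]
tensored with $K_{V_z}^{-1}$, and of the analogous untwisted sequences on $W_z$.
On $V_z$ the connecting map is contraction with $\kappa_z$, and on $W_z$ it is
$\theta$. Thus $u_j$ has the Dolbeault representative $\pm\sigma\,p^*\beta_j$,
where $\beta_j$ is the $j$-fold contraction of $\kappa_z$ with
$1\in\Omega^n_{V_z}\otimes K_{V_z}^{-1}$.

Let $\omega'$ be a K\"ahler form on $\mathcal W$, and put
$\omega_\varepsilon=p^*\omega+\varepsilon\omega'$. The Hodge norm of $u_j$ is the
$L^2$ norm of its harmonic representative, so it is at most the $L^2$ norm of
$\sigma\,p^*\beta_j$ for $\omega_\varepsilon$. Since
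$\omega_\varepsilon\ge p^*\omega$, we have
$|p^*\beta_j|_{\omega_\varepsilon}\le|\beta_j|_\omega$. Letting $\varepsilon$ tend
to zero gives \eqref{eq:higgs-bound}. In particular, every $\|u_j\|^2$ is bounded
on $\overline\Delta$, including near the finitely many omitted points.

Griffiths' curvature formula \cite{Griffiths} gives
\[
 \partial_z\partial_{\bar z}\|u_j\|^2
 =\|D'u_j\|^2+\|\theta^*u_j\|^2-\|\theta u_j\|^2\ge-\|u_{j+1}\|^2.
\]
Hence $\|u_j\|^2+|z|^2\sup_\Delta\|u_{j+1}\|^2$ is bounded and subharmonic outside
a finite set. The maximum principle applies to such functions and yields
\[
 \sup_\Delta\|u_j\|^2\le\sup_{|z|=1}\|u_j\|^2+\sup_\Delta\|u_{j+1}\|^2.
\]
Add these inequalities for $0\le j\le n$, and apply \eqref{eq:higgs-bound} on the
unit circle.
\end{proof}

\begin{proposition}\label{prop:bounded}
Let $X_U\to U$ be a smooth family, and let $\varphi\in H^0(X_U,mK_{X_U/U})$. Then
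$I(t)=\int_{X_t}|\varphi|^{2/m}$ is bounded near every point of $Z$.
\end{proposition}

\begin{proof}
Choose coordinates $(z,w)\in\C\times\C^{\dim S-1}$, centered at the given point,
such that the compact set $\{|z|=1,\ |w|\le1\}$ is disjoint from $Z$. Since $Z$ has
codimension at least two, the disc $\overline\Delta\times\{w\}$ is disjoint from
$Z$ for a dense set of $w$. Choose $\omega$ and $v$ once on the part of $X_U$ over
this chart, and apply Lemma~\ref{lem:maximum} to these discs. The resulting bound
is uniform in $w$ by compactness. It holds on all of $U$ near the given point,
because $I$ is continuous on $U$.
\end{proof}

\subsection{The fibers of a model}

\begin{proposition}\label{prop:flat}
Every model $f\colon X\to S$ is flat with klt fibers. The index-one cover $X'$ of
$X$ at any point is flat over $S$, and its fibers are canonical and Gorenstein.
\end{proposition}

\begin{proof}
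Let $n$ be the relative dimension, put $e=\dim S$, and take local coordinates
$t=(t_1,\dots,t_e)$ centered at a point $0\in Z$. Given $x\in X_0$, we can shrink
$S$ and choose $\varphi\in H^0(X,mK_{X/S})$ that generates this line bundle at
$x$. Let $\mathsf m$ be the measure on $X_\reg$ associated with
$\varphi\otimes(dt_1\wedge\dots\wedge dt_e)^{\otimes m}$. By
Proposition~\ref{prop:bounded},
\begin{equation}\label{eq:tube-volume}
 \mathsf m\{|t|<\varepsilon\}\le C\varepsilon^{2e}.
\end{equation}
Embed a neighborhood of $x$ in an affine space with coordinates $y_i$. The $m$-th
powers of the forms $dy_{i_1}\wedge\dots\wedge dy_{i_{n+e}}$ are sections of
$mK_X$. Therefore $\mathsf m$ dominates a positive multiple of the Euclidean volume
near $x$. Suppose that $X_0$ has dimension $g$ at $x$. Then there are at least
$c\varepsilon^{-2g}$ disjoint balls of radius $\varepsilon$ centered on $X_0$ near
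$x$. They all lie in $\{|t|<C'\varepsilon\}$, and by Lelong's inequality each meets
$X$ in volume at least $c'\varepsilon^{2(n+e)}$. Comparison with
\eqref{eq:tube-volume} gives $g\le n$. Thus $f$ is equidimensional. Both $X$ and
$X'$ are Cohen--Macaulay, so both are flat over $S$.

Let $\Omega$ generate the relative dualizing sheaf of $X'\to S$. On the smooth
fibers, $|\Omega|^2$ is comparable to the pullback of $|\varphi|^{2/m}$. For a
small representative of $X'$ we therefore have
\begin{equation}\label{eq:local-volume}
 \int_{X'_t}|\Omega|^2\le C\qquad(t\in U).
\end{equation}
Let $Y$ be the restriction of $X'$ to a smooth curve germ, with coordinate $z$,
that meets $Z$ only at $0$. It is Gorenstein and smooth outside $X'_0$, hence
reduced. By \eqref{eq:local-volume},
\[
 \int_Y|z|^{-2a}\,|\Omega\wedge dz|^2<\infty\qquad(a<1).
\]
For $a=0$, Lemma~\ref{lem:L2} shows that $Y$ is normal. Thus $Y$ is smooth at a
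general point of each component of $X'_0$. If that component has multiplicity $b$,
then $ab<1$ for every $a<1$, so $b=1$. Hence $X'_0$ is reduced. Applying
\eqref{eq:local-volume} near compact subsets of its smooth locus gives
$\int_{X'_0}|\Omega|^2\le C$. By Lemma~\ref{lem:L2}, the fiber $X'_0$ is canonical.
Its quotient $X_0=X'_0/\mu_r$ is normal. The quotient map is \'etale over the
smooth locus of $X_0$, where $X$ is smooth, so $X_0$ is klt.
\end{proof}

In the next two sections, $f$ is a model of relative dimension three, and $0$ is a
point of $Z$. We restrict $f$ to a smooth algebraic surface through $0$ that meets
$Z$ only at $0$ locally, and then to a small ball $T$ around $0$ in this surface.
We keep the notation
\[
 f\colon X\longrightarrow T,\qquad X^{\sm}=X\setminus\Sing X_0.
\]
The morphism $f$ is smooth on $X^{\sm}$. The fiber $X_0$ is normal and connected,
so $\dim\Sing X_0\le1$. We also restrict the covers $X'$ to $T$. They are \'etale
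over $X^{\sm}$, and they are canonical by \eqref{eq:local-volume} and
Lemma~\ref{lem:L2}. In particular, the fivefold $X$ is klt.

\section{Isolated singular points}\label{sec:isolated}

Let $x$ be an isolated point of $\Sing X_0$, and consider the cover
$f'=(t_1,t_2)\colon(X',x')\to(\C^2,0)$. It is flat and Gorenstein, and it is smooth
outside $x'$. For $b\ge1$ define
\[
 Y_b=\{(y,z)\in X'\times\C: f'(y)=(z^b,0)\}.
\]
This is a Gorenstein fourfold, smooth outside the origin $(x',0)$, and hence
normal. Embed $X'$ in an affine space with $x'$ at the origin, and put
$\varrho(y)=|y|^2$.

\subsection{The contact link}

\begin{lemma}\label{lem:link}
For $c>0$ sufficiently small, and then $\epsilon>0$ sufficiently small, the link of
$Y_b$ is contactomorphic to the hypersurface
\[
 \{\varrho+|z|^2=c\}\subset M\times\C,\qquad M=f'^{-1}(0,\epsilon).
\]
Its first rational cohomology vanishes.
\end{lemma}

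\begin{proof}
Along a nonconstant real analytic arc in $Y_b$ starting at the origin, $\varrho$ is
initially strictly increasing and $|z|^2$ is initially nondecreasing. By the curve
selection lemma we can therefore choose $c$ such that
\begin{equation}\label{eq:rug}
 d\varrho+\lambda\,d|z|^2\ne0\quad\text{on }Y_b\cap\{0<\varrho\le c\}
 \quad\text{for all }\lambda\ge0,
\end{equation}
and such that $d\varrho\ne0$ on $X'_0\cap\{0<\varrho\le c\}$. There is then
$\eta>0$ such that $\varrho|_{X'_t}$ has no critical point in
$\{c/2\le\varrho\le c\}$ for $|t|\le\eta$. Choose $R,\epsilon>0$ with $R^2<c/4$ and
$R^b+\epsilon\le\eta$. For $0\le s\le1$ and an integer $k\ge1$, put
\[
 Y^s=\{(y,z):f'(y)=((1-s)z^b,s\epsilon)\},\qquad
 H=\varrho+|z|^2+c\,(|z|/R)^{2k}.
\]
Thus $Y^0=Y_b$ and $Y^1=M\times\C$. Away from the origin of $Y^0$, the $Y^s$ form a
smooth family of complex manifolds, on which $H$ is strictly plurisubharmonic.

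We claim that for large $k$ the number $c$ is a regular value of $H|_{Y^s}$ for all
$s$. On $\{H=c\}$ we have $|z|\le R$. At a point with $\varrho\ge c/2$, the
derivative of $H$ along the fiber of $z$ is nonzero. At a point with $\varrho<c/2$,
we have $(|z|/R)^{2k}>1/4$. Hence $|z|\ge R/2$, and the derivative of $H-\varrho$
with respect to $|z|$ is at least $kc/(2R)$. On the compact set
\[
 \{(s,y,z):(y,z)\in Y^s,\ \varrho\le c,\ R/2\le|z|\le R\}
\]
the map $f'$ is a submersion. There $\partial/\partial|z|$ has a continuous lift
tangent to the $Y^s$, and the derivative of $\varrho$ along this lift is bounded
independently of $k$. This proves the claim.

By Gray's theorem, the strictly pseudoconvex hypersurfaces $Y^s\cap\{H=c\}$ are
all contactomorphic. For $s=0$ and $s=1$ we now deform the coefficient of
$(|z|/R)^{2k}$ to zero. For $s=0$, every level in $(0,c]$ remains regular by
\eqref{eq:rug}, and we obtain the link of $Y_b$. For $s=1$, the level $c$ remains
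regular: the radial derivative in $z$ is positive for $z\ne0$, and $c$ is a regular
value of $\varrho|_M$. This gives the contactomorphism.

The Stein domain $\{\varrho+|z|^2\le c\}\subset M\times\C$ has complex dimension
four, so it has the same $H^1$ as its boundary. It retracts onto
$M\cap\{\varrho\le c\}$. This is the Milnor fiber of a smoothing of the normal
isolated singularity $X'_0$, and its first Betti number is zero by the theorem of
Greuel and Steenbrink \cite{GreuelSteenbrink}.
\end{proof}

\begin{lemma}\label{lem:index}
For every $b\ge1$ we have $\md(Y_b)\ge3/2$ at the origin.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:McLean} with $d=4$, it suffices to find a contact form on the
hypersurface of Lemma~\ref{lem:link} such that $\mu^-(\gamma)\ge2$ for every closed
Reeb orbit $\gamma$.

After a small perturbation away from the level $c$, we may assume that
$\varrho|_M$ is a strictly plurisubharmonic Morse function. Give $M\times\C$ the
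Liouville form $-d^c(\varrho+|z|^2)$. Its Liouville vector field is the sum of the
gradient of $\varrho$ and a radial field on $\C$. It is transverse to all the
hypersurfaces
\[
 L_\Lambda=\{\varrho+\Lambda|z|^2=c\},\qquad\Lambda\ge1.
\]
These are therefore contact manifolds, all contactomorphic to $L_1$. The Reeb flow
on $L_\Lambda$ is a reparametrization of the Hamiltonian flow of
$\varrho+\Lambda|z|^2$. The latter is the product of the Hamiltonian flow of
$\varrho$ on $M$ and a positive rotation of $\C$, whose period $\tau_\Lambda$ tends
to zero as $\Lambda\to\infty$. We compute indices with the volume form
$\Omega\wedge dz$.

Choose $\tau_0>0$ with the following two properties. The flow of $\varrho$ on
$\{\varrho\le c\}$ has no nonconstant closed orbit of period less than $\tau_0$. At
each critical point, its linearization has no eigenvalue $1$ at times in
$(0,\tau_0)$. Let $\gamma$ be a closed orbit on $L_\Lambda$, with Hamiltonian
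period $\tau$.

Suppose that $\tau\ge\tau_0$. The linearized Hamiltonian flow preserves the
Hamiltonian vector field and the differential of the Hamiltonian. It is therefore
block triangular, and its diagonal blocks are the linearized Reeb flow on $\xi$ and
two blocks equal to $1$. Consequently the two flows have the same mean index, and
\[
 \hat\mu(\gamma)\ge\frac{2\tau}{\tau_\Lambda}-C\tau
\]
with $C$ independent of $\Lambda$. For large $\Lambda$ this is at least $5$ for all
$\tau\ge\tau_0$. Then \eqref{eq:mean-index} gives $\mu^-(\gamma)\ge2$.

Suppose that $\tau<\tau_0$. Then $\gamma$ projects to a critical point $q$ of
$\varrho$ with $\varrho(q)<c$, and it runs $j\ge1$ times around a circle in $\C$.
Along $\gamma$ we have $\xi=T_qM$, and the linearized flow is the short flow of the
Hessian of $\varrho$. If $q$ has Morse index $i$, this flow is nondegenerate and has
index $3-i$ in a constant frame. The trivialization of $\det\xi$ induced by
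$\Omega\wedge dz$ is given by $z\Omega$, which adds $2j$. Since $\varrho$ is
strictly plurisubharmonic, $i\le3$. Hence
\[
 \mu^-(\gamma)=2j+3-i\ge2.\qedhere
\]
\end{proof}

\subsection{Reduction to a hypersurface}

\begin{proposition}\label{prop:no-isolated}
The set $\Sing X_0$ has no isolated point.
\end{proposition}

\begin{proof}
We keep the notation above and first show that $X'_0$ is terminal. Let
$g\colon\widetilde Y\to Y_1$ be a log resolution of $(Y_1,X'_0)$ that is an
isomorphism outside the origin. Write
\[
 K_{\widetilde Y}=g^*K_{Y_1}+\sum a_iE_i,\qquad
 g^*X'_0=\widetilde X'_0+\sum b_iE_i.
\]
By adjunction, the discrepancies of $\widetilde X'_0\to X'_0$ are the numbers
$a_i-b_i$ for which $E_i$ meets $\widetilde X'_0$. If the canonical singularity
$X'_0$ is not terminal, then $a_i=b_i$ for some $i$. Put $b=b_i$. Near a general
point of $E_i$, choose an equation $w$ of $E_i$ with $t_1=w^b$. Then $(g,w)$ is a
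chart of a resolution of $Y_b$. The generator $\Omega\wedge dz$ of $\omega_{Y_b}$
pulls back to
\[
 \frac{g^*(\Omega\wedge dt_1)}{b\,w^{b-1}},
\]
which vanishes to order $a_i-b+1=1$ along $w=0$. This contradicts
Lemma~\ref{lem:index}.

Thus $X'_0$ is terminal and Gorenstein. Since $f'$ is smooth outside $x'$, facts
\ref{S:Reid} and \ref{S:discriminant} show that $X'_0$ is smooth. Hence $X'$ is
smooth, and the invariant functions $t_1,t_2$ are part of a coordinate system at
$x'$. The fixed locus of $\mu_r$ then has dimension at least two. As the action is
free outside $x'$, we must have $r=1$. Therefore $X_0$ is smooth at $x$, a
contradiction.
\end{proof}

\begin{remark}\label{rem:dimension-four}
The local statement proved here fails in relative dimension four. The dual variety
of $\Gr(2,5)\subset\mathbb P^9$ has codimension three. Hence three general linear
forms define a flat map from the affine cone over $\Gr(2,5)$, which is Gorenstein,
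to $\C^3$, and this map is smooth outside the vertex.
\end{remark}

\section{ADE lattices along a singular curve}\label{sec:curves}

Let $\Sigma\subset\Sing X_0$ be an irreducible curve, and let $\overline\Sigma$ be
its normalization. We cannot reduce to an isolated singularity by taking a
hyperplane section, because the section acquires singular fibers over
$T\setminus\{0\}$. Instead, we use these singular fibers to construct cycles.

\subsection{The tube around the curve}

\begin{lemma}\label{lem:DuVal}
At a general point of $\Sigma$, the fiber $X_0$ is analytically the product of a
disc and a Du Val singularity.
\end{lemma}

\begin{proof}
Let $X'$ be the index-one cover at the generic point of $\Sigma$, of degree $r$.
The group $\mu_r$ fixes the preimage $\Sigma'$ of $\Sigma$ pointwise. By
Proposition~\ref{prop:flat} and \ref{S:Reid}, the fiber $X'_0$ is smooth or the
product of a disc and a Du Val singularity at a general point $x'\in\Sigma'$. Let
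$V$ be its Zariski tangent space at $x'$. Then $(X',x')$ embeds equivariantly in
$T\times V$ with codimension at most one, where $\mu_r$ acts linearly on $V$ and
trivially on $T$. The fixed subspace of $V$ contains the tangent line of $\Sigma'$.
Hence the fixed locus in $X'$ has dimension at least $2+1-1=2$. The action is free
outside a set of dimension one, so $r=1$.
\end{proof}

Choose a rational function $h$ on $X$ that is nonconstant on $\Sigma$. Choose a
finite set $P\subset\overline\Sigma$, with at least two elements, such that
$\Sigma^\circ=\overline\Sigma\setminus P$ has the following properties:
\begin{itemize}
\item it is identified with an open subset of the smooth locus of $\Sing X_0$, at
every point of which Lemma~\ref{lem:DuVal} applies;
\item $h$ is regular near $\Sigma^\circ$ and \'etale on $\Sigma^\circ$;
\item $X^{\sm}$ and $X_0\cap X^{\sm}$ are Whitney regular along $\Sigma^\circ$.
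\end{itemize}
For $p\in P$, let $B_p\subset X$ be a small open conical neighborhood of the image
of $p$. Remove from $\overline\Sigma$ small disjoint open discs $D_p$ around the
points $p$, whose closures map into $B_p$. Call the remaining compact surface $C$.

Near $C$, the fibers of $h$ define a holomorphic retraction $\rho$ onto
$\Sigma^\circ$. Choose a tubular neighborhood of $\Sigma^\circ$ in a smooth ambient
space, compatible with $\rho$, and let $d$ be its distance function. Put
\[
 N=\{y\in X:\rho(y)\in C,\ d(y)\le\varepsilon\},\qquad
 N^*=N\setminus\Sigma,\qquad N_t=N\cap X_t.
\]
For small $\varepsilon$, Whitney regularity makes
$(\rho,d)\colon N^*\to C\times(0,\varepsilon]$ a proper submersion, and the same
holds for its restriction to $X_0$ \cite{Mather}. We may also assume that the part
of $N$ over $\partial D_p$ lies in $B_p$.

\begin{lemma}\label{lem:tube}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
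\item The map $N^*\to C$ is a fiber bundle whose fiber is homotopy equivalent to a
compact $2$-connected manifold $\mathsf L$. In particular,
$\pi_1(N^*)=\pi_1(C)$.
\item There are arbitrarily small $t\ne0$ such that $N_t\to C$ has a finite
nonzero number of singular fibers. Away from these it is a fiber bundle, whose
fiber $F$ is the Milnor fiber of a Du Val singularity.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\sigma\in C$, the germ of $\rho^{-1}(\sigma)$ at $\sigma$ is a flat
deformation over $T$ of a Du Val singularity. It is therefore a hypersurface in
$\C^5$, and it is smooth outside $\sigma$. Its link is $2$-connected by
\cite[Theorem~5.2]{Milnor}. This proves (i).

For small $t$, the map $N_t\to C$ is proper and is a submersion along
$\{d=\varepsilon\}$. Its fibers are small deformations of Du Val germs. They have
only Du Val singularities, and the smooth ones are Milnor fibers. For $t\ne0$ the
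manifold $X_t$ is smooth, so there are only finitely many critical values. Finally,
fix $\sigma$ in the interior of $C$. By \ref{S:discriminant}, the surface
$N_t\cap\rho^{-1}(\sigma)$ is singular for some arbitrarily small $t\ne0$.
\end{proof}

\subsection{Third homology of the universal cover}

The complement $X^*=X\setminus X_0$ is a fiber bundle over
$T\setminus\{0\}\simeq S^3$. It is obtained from the manifold $X^{\sm}$ by removing
a closed submanifold of real codimension four. For $t\ne0$ it follows that
\begin{equation}\label{eq:homotopy}
 \pi_1(X_t)\xrightarrow{\ \sim\ }\pi_1(X^{\sm}),\qquad
 \pi_2(X_t)\twoheadrightarrow\pi_2(X^{\sm}).
\end{equation}
A tilde will now denote the preimage in the universal cover of $X^{\sm}$. Thus
$\widetilde X_t$ is the universal cover of $X_t$.

\begin{lemma}\label{lem:kernel}
The kernel of $H_3(\widetilde X_t)\to H_3(\widetilde X^{\sm})$ has dimension at
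most one.
\end{lemma}

\begin{proof}
The Wang sequence of a bundle over $S^3$ contains the segment
\[
 0=H_1(\widetilde X_t)\longrightarrow H_3(\widetilde X_t)
 \longrightarrow H_3(\widetilde X^*),
\]
so the second map is injective. Put $X_0^{\sm}=X_0\cap X^{\sm}$. By the Thom
isomorphism, the kernel of $H_3(\widetilde X^*)\to H_3(\widetilde X^{\sm})$ is a
quotient of $H_0(\widetilde X_0^{\sm})$. It remains to show that
$\widetilde X_0^{\sm}$ is connected, that is, that $\pi_1(X_0^{\sm})$ maps onto
$\pi_1(X^{\sm})$.

Two general hyperplanes cut $X_0$ transversely in a curve contained in
$X_0^{\sm}$, because $\dim\Sing X_0\le1$. For small $t$ they cut $X_t$ in a curve
that is isotopic to the first one inside $X^{\sm}$. By the Lefschetz theorem, the
fundamental group of the second curve maps onto $\pi_1(X_t)$. The assertion follows
from \eqref{eq:homotopy}.
\end{proof}

\begin{proposition}\label{prop:finite-image}
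The image $\Gamma$ of $\pi_1(N^*)\to\pi_1(X^{\sm})$ is finite.
\end{proposition}

\begin{proof}
Let $\widehat C\to C$ be the connected Galois cover with group $\Gamma$. By
Lemma~\ref{lem:tube}(i), a component $\widehat N^*$ of the preimage of $N^*$ in
$\widetilde X^{\sm}$ is the pullback of $N^*$ to $\widehat C$. The surface
$\widehat C$ is homotopy equivalent to a connected graph, and $\mathsf L$ is
$2$-connected. Hence $H_3(\widehat N^*)$ is a quotient of $H_3(\mathsf L)$, and it
has finite dimension.

Fix $t$ as in Lemma~\ref{lem:tube}(ii), and put
$\widehat N_t=\widehat N^*\cap\widetilde X_t$. The map
$H_3(\widehat N_t)\to H_3(\widetilde X^{\sm})$ factors through
$H_3(\widehat N^*)$. Lemma~\ref{lem:kernel} therefore gives
\begin{equation}\label{eq:upper-bound}
 \dim\operatorname{im}\bigl(H_3(\widehat N_t)\to H_3(\widetilde X_t)\bigr)
 \le b_3(\mathsf L)+1.
\end{equation}

Suppose that $\Gamma$ is infinite. Then $\widehat N_t\to\widehat C$ has infinitely
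many critical values in the interior of $\widehat C$. Fix an interior regular value
$o$, with fiber $F$. Any finite number of these critical values can be joined to
$o$ by embedded arcs that meet only at $o$ and contain no other critical value. The
singular fiber at the end of such an arc has a Du Val point. A root of the Milnor
lattice of this point, transported along the arc, gives a class
\[
 \delta\in H_2(F,\Z),\qquad\delta\cdot\delta=-2,
\]
which bounds a compact $3$-chain lying over the arc.

The lattice $H_2(F,\Z)$ is negative definite, so it has only finitely many roots.
Taking sufficiently many arcs, we find four that give the same class $\delta$.
Number them in their cyclic order at $o$, and let $Q_1,\dots,Q_4$ be the
corresponding chains. We may assume that, in a trivialization near $o$, each $Q_i$
is the product of its arc with one fixed cycle representing $\delta$. Then
\[
 \alpha=Q_1-Q_3,\qquad\beta=Q_2-Q_4
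\]
are compact $3$-cycles in $\widehat N_t$. They lie over two arcs that meet only at
$o$, where they cross. Their intersection number in the oriented six-manifold
$\widetilde X_t$ is thus
\[
 \alpha\cdot\beta=\pm\,\delta\cdot\delta=\pm2.
\]
The group $\Gamma$ acts properly discontinuously on $\widehat N_t$. Hence there are
infinitely many pairwise disjoint translates of the compact set $\alpha\cup\beta$.
The intersection matrix of the translated cycles is block diagonal with
nondegenerate blocks, so they are linearly independent in $H_3(\widetilde X_t)$.
This contradicts \eqref{eq:upper-bound}.
\end{proof}

\subsection{Degrees of aspherical line bundles}

\begin{proposition}\label{prop:degree}
Let $A$ be a line bundle on $X$ whose restriction to $X_t$, $t\ne0$, is aspherical.
Then $A\cdot\Sigma=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:homotopy} and the Hurewicz theorem, $c_1(A)$ vanishes on
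$H_2(\widetilde X^{\sm})$. We construct a closed surface in $X^{\sm}$ that lifts to
$\widetilde X^{\sm}$ and is homologous in $X$ to a positive multiple of $\Sigma$.

The set $B_p\cap X^{\sm}$ is obtained from the regular locus of $B_p$ by removing a
subset of complex codimension at least four. Its fundamental group is therefore
finite by \ref{S:Braun}. Let $\ell$ be a common multiple of the orders of these
groups for $p\in P$. Let $C'\to C$ be the finite connected cover defined by the
kernel of
\[
 \pi_1(C)\longrightarrow\Gamma\times H_1(C,\Z/\ell).
\]
Here we use Proposition~\ref{prop:finite-image}. Since $|P|\ge2$, every boundary
circle of $C$ has order $\ell$ in $H_1(C,\Z/\ell)$. Hence every boundary circle of
$C'$ covers its image with degree divisible by $\ell$.

The bundle $N^*\to C$ has connected fibers, and $C$ is homotopy equivalent to a
graph, so there is a continuous section. The composite
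$C'\to C\to N^*\subset X^{\sm}$ is trivial on fundamental groups. A boundary circle
of $C'$ over $\partial D_p$ is null-homotopic in $B_p\cap X^{\sm}$. Filling each
boundary circle by a disc there, we obtain a closed oriented surface
$\overline C{}'$ and a map $\overline C{}'\to X^{\sm}$. This map is trivial on
fundamental groups, so it lifts to $\widetilde X^{\sm}$. Hence $A$ has degree zero
on $\overline C{}'$.

The tube $N$ retracts fiberwise onto $C$, and each $B_p$ is contractible. Therefore
the map $\overline C{}'\to X$ is homotopic to the composite of the branched cover
$\overline C{}'\to\overline\Sigma$ with $\overline\Sigma\to X$. It follows that
$\deg(C'\to C)\,(A\cdot\Sigma)=0$.
\end{proof}

\section{Purity in dimension at most three}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Proposition~\ref{prop:flat}, the morphism $f$ is flat with klt fibers. The
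singular locus of a fiber therefore has dimension at most one, and it has no
isolated point by Proposition~\ref{prop:no-isolated}. Together with
Lemma~\ref{lem:DuVal}, this proves (i). Assertion (ii) is
Proposition~\ref{prop:degree}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (a), the fibers over $U$ contain no rational curve, so their canonical
bundles are nef by the cone theorem. Let $f\colon X\to S$ be a model given by
Lemma~\ref{lem:model-exists}, and let $A$ be an $f$-ample line bundle. In case (b),
take a model with $K_X$ relatively ample, and let $A$ be a Cartier multiple of
$K_X$. In both cases $A$ is $f$-ample, and it is aspherical on the fibers over $U$.

Suppose that $n=3$. A component $\Sigma$ of the singular locus of a fiber would be a
complete curve with $A\cdot\Sigma=0$, by Theorem~\ref{thm:structure}. This is
impossible. Thus $f$ is flat with smooth fibers, and it is a smooth family. If
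$n<3$, let $G$ be a product of $3-n$ curves of genus two. Then $X\times G\to S$ is a
model of $X_U\times G$, and $A\boxtimes K_G$ is relatively ample and aspherical on
the fibers over $U$. The same argument shows that $X\times G\to S$ is smooth, and
hence so is $f$.

For uniqueness, let $X^\sharp\to S$ be another smooth extension. Since $f$ is a
differentiable fiber bundle, $A$ is aspherical on every fiber of $f$. It is also
ample, so no fiber of $f$ contains a rational curve. By Abhyankar's lemma
\cite[Proposition~1.3]{KollarMori}, the birational map $X^\sharp\dashrightarrow X$
is a morphism. Its exceptional locus lies over $Z$, so it has codimension at least
two. Since $X$ is smooth, this locus is empty \cite[Corollary~2.63]{KollarMori}.
\end{proof}

\end{document}
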